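\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\let\leq\leqslant
\let\geq\geqslant

\title{Packing and covering balls in minor-free graphs -- a polynomial bound via fractional matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many vertices are needed to meet every member of a family of balls in a graph, if at most $\nu$ of these balls are pairwise disjoint? Bousquet et al.\ (2021) proved that $c_t\nu$ vertices suffice in $K_t$-minor-free graphs, with a constant $c_t$ exponential in $t$, and asked for a polynomial bound. We answer their question by showing that the optimal constant lies between $\Omega(t^{4/3})$ and $O(t^2\log t)$. The upper bound also holds in directed graphs with arbitrary positive arc lengths, and for planar graphs we obtain the constant $392$. The proof replaces lanterns by edges of a minor, and uses the sparsity of this minor to reduce the problem to a fractional matching problem.
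\end{abstract}

\section{Introduction}

\paragraph*{Packing and covering balls.}
Given a family $\cB$ of balls of a graph, we let $\nu(\cB)$ denote the largest number of pairwise disjoint balls in $\cB$, and $\tau(\cB)$ the smallest size of a set of vertices meeting every ball of $\cB$. We always have $\nu(\cB)\leq\tau(\cB)$, and the problem is to find converse inequalities.

Domination is the main example. When $\cB$ consists of all the balls of radius $r$ of a graph $G$, the number $\tau(\cB)$ is the least number $\gamma_r(G)$ of balls of radius $r$ covering $G$, and $\nu(\cB)$ is the largest number $\alpha_{2r}(G)$ of vertices at pairwise distance greater than $2r$. In particular, $\nu(\cB)=1$ when $G$ has diameter at most $2r$. Dvo\v r\'ak~\cite{Dvo13} bounded the ratio $\gamma_r/\alpha_{2r}$ in terms of weak colouring numbers, and thus by a function of $r$ in every class of bounded expansion.

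\paragraph*{Balls in graphs excluding a minor.}
In minor-closed classes, one can hope for bounds that do not depend on the radii. MacGillivray and Seyffarth~\cite{MS96} proved that planar graphs of diameter $2$ or $3$ have bounded domination number. Gavoille, Peleg, Raspaud and Sopena~\cite{GPRS01} conjectured that a bounded number of balls of radius $r$ cover every planar graph of diameter at most $2r$. This was proved by Chepoi, Estellon and Vax\`es~\cite{CEV07}, and extended to graphs of bounded genus with boundedly many apices by Borradaile and Chambers~\cite{BC14}.

Chepoi, Estellon and Vax\`es further conjectured that $\tau$ is linear in $\nu$ for balls of a given radius in planar graphs. Bousquet and Thomass\'e~\cite{BT15} obtained a bound polynomial in $\nu$ for every fixed excluded minor. The conjecture was then confirmed in a strong form by Bousquet, Cames van Batenburg, Esperet, Joret, Lochet, Muller and Pirot.

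\begin{theorem}[\cite{Balls}]\label{thm:previous}
For every $t$, there is a constant $c$ such that every family $\cB$ of balls of a $K_t$-minor-free graph satisfies $\tau(\cB)\leq c\,\nu(\cB)$.
\end{theorem}

We let $c_t$ denote the smallest such constant. The proof in~\cite{Balls} first uses the $\varepsilon$-net theorem to get a bound which is polynomial in $t$ but superlinear in $\nu$. Making it linear in $\nu$ then results in a constant exponential in $t$, and the authors ask whether $c_t$ is bounded by a polynomial.

\paragraph*{Our results.}
We give a positive answer. We let $\rho(G)$ denote the smallest real number $\rho\geq1$ such that every minor $H$ of $G$ has at most $\rho|V(H)|$ edges.

\begin{theorem}\label{thm:main}
Let $G$ be a graph or a digraph with positive lengths on its edges or arcs. Every family $\cB$ of balls of $G$ satisfies
\[
\tau(\cB)\leq 16e\,\rho(G)^2\,\nu(\cB).
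\]
In particular $c_t=O(t^2\log t)$, and $\tau(\cB)\leq392\,\nu(\cB)$ when $G$ is planar.
\end{theorem}

We also show that $c_t$ is not linear in $t$. This already happens in the setting of Gavoille et al.

\begin{theorem}\label{thm:lower}
There are $K_t$-minor-free graphs $G$ of diameter at most $10$ with $\gamma_5(G)=\Omega(t^{4/3})$, and $K_t$-minor-free graphs of diameter at most $3$ with domination number $\Omega(t^{4/3})$. In particular, $c_t=\Omega(t^{4/3})$.
\end{theorem}

When the radii are bounded, our proof only involves minors of bounded depth. It then bounds $\gamma_r/\alpha_{2r}$ by a polynomial in $r$ in every class of polynomial expansion (see Corollary~\ref{cor:expansion}).

\paragraph*{Fractional matchings of balls.}
The main new step towards Theorem~\ref{thm:main} compares $\tau$ with the fractional matching number $\nu^*$. It also allows costs on the vertices. Given positive costs $w$, we let $\tau_w(\cB)$ denote the least cost of a set meeting every ball of $\cB$, and $\tau_w^*(\cB)$ the value of its linear relaxation.

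\begin{theorem}\label{thm:gap}
With $G$ and $\cB$ as in Theorem~\ref{thm:main}, and for every $w:V(G)\to\RR_{>0}$, we have
\[
\tau(\cB)\leq 8\rho(G)\,\nu^*(\cB)
\qquad\text{and}\qquad
\tau_w(\cB)\leq16\rho(G)\,\tau_w^*(\cB).
\]
\end{theorem}

Both bounds are optimal up to an absolute constant factor (see Remark~\ref{rem:gap}). In undirected planar graphs, a constant bound on $\tau_w/\tau_w^*$ for distance domination was obtained by Browne and Chang~\cite{BC26}, using the quasi-uniform sampling technique of~\cite{Var10,CGKS12}. Nets of linear size under related sparsity assumptions were constructed by Pyrga and Ray~\cite{PR08}. Our argument needs neither the VC-dimension nor the shallow cell complexity, and its loss is only linear in $\rho(G)$.

\paragraph*{Overview of the proof of Theorem~\ref{thm:main}.}
We borrow some terminology from the work of Dailly, Darmon, Giocanti, Hilaire and Valicov~\cite{DDGHV} on the order of planar graphs of diameter $3$. They consider \emph{lanterns}, which are bundles of paths between two hubs, and \emph{empty} them, keeping only an edge between the hubs. The quantity they study is then controlled by a fractional matching, whose value is bounded because the resulting graph still excludes a minor.

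In our setting, the hubs are either vertices or balls. Two vertices of a set $P$ span a lantern when some ball contains them and no other vertex of $P$, and lanterns between balls are defined dually. In both cases, emptying all the lanterns gives a minor of $G$, up to vertices of degree at most $1$. Hence there are few lanterns.

We then sample a set $P$ according to an optimal fractional transversal $x$. If a ball is missed by $P$, then any two of its vertices would span a lantern, had they been added to $P$. As there are few lanterns, the union of all missed balls carries on average at most half of the weight of $x$. The restriction of $x$ to this union is a fractional transversal of the missed balls, so we can iterate, and Theorem~\ref{thm:gap} follows. Finally, the same count in the dual hypergraph gives $\nu^*(\cB)\leq2e\rho(G)\nu(\cB)$. For undirected graphs, this last step is due to Bousquet et al.~\cite{Balls}.

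\paragraph*{Structure of the paper.}
Section~\ref{sec:prelim} contains the definitions. Lanterns are introduced and counted in Section~\ref{sec:lanterns}. We prove Theorem~\ref{thm:gap} in Section~\ref{sec:reduction}, and Theorem~\ref{thm:main} in Section~\ref{sec:fractional}. The arguments of these two sections apply to arbitrary hypergraphs with few lanterns. Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower} and can be read on its own.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions and notations}
All graphs, digraphs and hypergraphs are finite. We view an undirected graph as a digraph in which every edge is replaced by two opposite arcs of the same length. Lengths are equal to $1$ unless stated otherwise. We let $d(u,v)$ denote the length of a shortest directed path from $u$ to $v$, with $d(u,v):=\infty$ if there is none. The \emph{ball} of centre $c$ and radius $r\geq0$ is
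\[
B(c,r):=\{v : d(c,v)\leq r\}.
\]
The balls of a family may have different radii, and we fix a centre and a radius for each of them. For a real function $x$ and a set $A$, we write $x(A):=\sum_{a\in A}x(a)$.

\subsection{Minors}
Minors and connectivity always refer to the underlying simple undirected graph. A graph $H$ is a \emph{minor} of $G$ if its vertices can be represented by disjoint nonempty connected subsets of $V(G)$, called \emph{branch sets}, in such a way that the branch sets of adjacent vertices are joined by an edge of $G$. Euler's formula gives $\rho(G)\leq3$ for planar graphs. Kostochka~\cite{Kos84} and Thomason~\cite{Tho84} proved that $\rho(G)=O(t\sqrt{\log t})$ for $K_t$-minor-free graphs.

If $G$ is undirected with unit lengths, a minor has \emph{depth $r$} if its branch sets can be chosen to induce subgraphs of radius at most $r$. We define $\rho_r(G)$ in the same way as $\rho(G)$, using only minors of depth $r$.

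\subsection{Fractional matchings and transversals}
Let $\cH=(V,\cE)$ be a hypergraph, whose hyperedges are always assumed to be nonempty. We identify a family $\cB$ of balls of $G$ with the hypergraph $(V(G),\cB)$.

\paragraph*{Fractional matchings.}
We let $\nu(\cH)$ denote the largest number of pairwise disjoint hyperedges. A \emph{fractional matching} is a function $y:\cE\to\RR_{\geq0}$ such that $\sum_{A\ni v}y(A)\leq1$ for each $v\in V$. The largest possible value of $y(\cE)$ is denoted by $\nu^*(\cH)$.

\paragraph*{Fractional transversals.}
A \emph{transversal} is a set of vertices meeting every hyperedge. A \emph{fractional transversal} is a function $x:V\to\RR_{\geq0}$ such that $x(A)\geq1$ for each $A\in\cE$. Given $w:V\to\RR_{>0}$, we let $\tau_w(\cH)$ be the minimum of $w(T)$ over all transversals $T$, and $\tau^*_w(\cH)$ the minimum of $\sum_v w(v)x(v)$ over all fractional transversals $x$. We drop the index when $w=1$. By linear programming duality, $\tau^*(\cH)=\nu^*(\cH)$.

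\paragraph*{Sparse hypergraphs.}
For $P\subseteq V$, the \emph{Delaunay graph} $D(P)$ has vertex set $P$, and two distinct vertices $u,v$ are adjacent if $A\cap P=\{u,v\}$ for some $A\in\cE$. For $\rho\geq1$, we say that $\cH$ is \emph{$\rho$-sparse} if $D(P)$ has at most $\rho|P|$ edges for every $P\subseteq V$. This property is preserved when hyperedges are deleted.

The \emph{dual} of $\cH$ has vertex set $\cE$, and its hyperedges are the nonempty sets of the form $\{A\in\cE : v\in A\}$ with $v\in V$.

\section{Emptying the lanterns}\label{sec:lanterns}

Throughout this section, $G$ is a digraph with positive arc lengths. Our goal is to show that families of balls of $G$ and their duals are $\rho(G)$-sparse.

\paragraph*{Hubs and lanterns.}
A \emph{hub} is a pair $s=(c_s,r_s)$, where $c_s\in V(G)$ and $r_s\geq0$. The \emph{slack} of $s$ at a vertex $v$ is
\[
\sigma_s(v):=r_s-d(c_s,v).
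\]
Let $S$ be a finite set of hubs, and let $s,s'\in S$ be distinct. A vertex $v$ is a \emph{tip} of $\{s,s'\}$ if $\sigma_s(v)$ and $\sigma_{s'}(v)$ are both nonnegative, and both strictly greater than the slack at $v$ of every other hub of $S$. An \emph{axis} is the union of two shortest paths, from $c_s$ and from $c_{s'}$, to the same tip. If $\{s,s'\}$ has a tip, the union of its axes is the \emph{lantern} with hubs $s$ and $s'$. Unlike in~\cite{DDGHV}, the axes are not required to be internally disjoint.

We let $\Gamma(S)$ denote the graph obtained by emptying the lanterns. It has vertex set $S$, and $ss'$ is an edge whenever $\{s,s'\}$ has a tip. We bound its number of edges by contracting the cells of a Voronoi partition. Related constructions of minors appear in~\cite{Balls,BC26}.

\begin{lemma}\label{lem:lanterns}
The graph $\Gamma(S)$ has at most $\rho(G)|S|$ edges. If $G$ is undirected with unit lengths and $r_s\leq r$ for all $s\in S$, then it has at most $\rho_r(G)|S|$ edges.
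\end{lemma}

\begin{proof}
Fix a linear order on $S$. If some hub has nonnegative slack at $v$, we define the \emph{owner} of $v$ as the hub of maximum slack at $v$, choosing the first one in case of a tie. We let $V_s$ denote the set of vertices owned by $s$.

\begin{claim}\label{clm:owner}
Assume that $\sigma_s(v)\geq0$, and let $u$ lie on a shortest path from $c_s$ to $v$. Then $u$ has an owner $o$, and $\sigma_o(v)\geq\sigma_s(v)$. Moreover, if $v\in V_s$, then $o=s$.
\end{claim}

\begin{proof}
We have $\sigma_s(v)=\sigma_s(u)-d(u,v)$. Hence $\sigma_s(u)\geq0$, and $u$ has an owner $o$. The triangle inequality gives $\sigma_o(v)\geq\sigma_o(u)-d(u,v)$, so
\[
\sigma_o(v)-\sigma_s(v)\ \geq\ \sigma_o(u)-\sigma_s(u)\ \geq\ 0.
\]
If $v\in V_s$, then both inequalities are equalities, so $o$ and $s$ are tied at $u$ and at $v$. As $o$ owns $u$ and $s$ owns $v$, and as ties are broken by a fixed order, we get $o=s$.
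\end{proof}

Let $S^+$ be the set of hubs $s$ with $V_s\neq\emptyset$. By Claim~\ref{clm:owner}, for each $s\in S^+$ the set $V_s$ contains $c_s$, together with a shortest path from $c_s$ to each of its vertices. In particular it is connected, and in the undirected case with unit lengths it induces a subgraph of radius at most $r_s$.

Now let $ss'$ be an edge of $\Gamma(S)$, and let $Q$ be an axis of the corresponding lantern, with tip $v$. By Claim~\ref{clm:owner}, every vertex of $Q$ has an owner whose slack at $v$ is at least $\min\{\sigma_s(v),\sigma_{s'}(v)\}$. By definition of a tip, this implies that
\[
V(Q)\subseteq V_s\cup V_{s'}.
\]
We draw two consequences.
\begin{itemize}
\item If $s,s'\in S^+$, then the connected graph $Q$ contains $c_s\in V_s$ and $c_{s'}\in V_{s'}$, so some edge joins $V_s$ to $V_{s'}$. Thus the subgraph of $\Gamma(S)$ induced by $S^+$ is a minor of $G$, with branch sets $V_s$.
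\item If $s\notin S^+$, then $s'$ must be the owner of $c_s$. Thus every hub outside $S^+$ has degree at most $1$ in $\Gamma(S)$.
\end{itemize}
It follows that $\Gamma(S)$ has at most $\rho(G)|S^+|+|S\setminus S^+|\leq\rho(G)|S|$ edges. Under the assumptions of the second statement, the minor has depth $r$, and the same count applies with $\rho_r(G)$.
\end{proof}

\begin{lemma}\label{lem:sparse}
Every family $\cB$ of balls of $G$ is $\rho(G)$-sparse, and so is its dual. If $G$ is undirected with unit lengths and all radii are at most $r$, then both are $\rho_r(G)$-sparse.
\end{lemma}

\begin{proof}
We start with the dual. Let $\cB'\subseteq\cB$, and let $S$ contain the hub $(c,r')$ for each ball $B(c,r')\in\cB'$. If a vertex $v$ lies in exactly two balls of $\cB'$, then the two corresponding hubs have nonnegative slack at $v$ and all the others have negative slack, so $v$ is a tip. Hence the Delaunay graph of $\cB'$ in the dual is isomorphic to a subgraph of $\Gamma(S)$, and Lemma~\ref{lem:lanterns} applies.

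Now let $P\subseteq V(G)$, and let $r$ be an upper bound on the radii in $\cB$. We consider the set of hubs $S:=\{(p,r):p\in P\}$ in the digraph obtained by reversing all arcs of $G$, which has the same minors as $G$. The slack of $(p,r)$ at a vertex $c$ is $r-d(c,p)$, where $d$ is the distance in $G$. Assume that $B(c,r')\cap P=\{p,q\}$ for some ball of $\cB$, with $p\neq q$. Then $(p,r)$ and $(q,r)$ have slack at least $r-r'\geq0$ at $c$, and all other hubs have slack less than $r-r'$. Hence $c$ is a tip, and we conclude again with Lemma~\ref{lem:lanterns}.
\end{proof}

\section{Reduction to fractional matching}\label{sec:reduction}

This section is devoted to the following result. Together with Lemma~\ref{lem:sparse} and the equality $\tau^*=\nu^*$, it implies Theorem~\ref{thm:gap}.

\begin{theorem}\label{thm:cover}
Every $\rho$-sparse hypergraph $\cH=(V,\cE)$ satisfies $\tau(\cH)\leq8\rho\,\tau^*(\cH)$. Moreover, $\tau_w(\cH)\leq16\rho\,\tau_w^*(\cH)$ for every $w:V\to\RR_{>0}$.
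\end{theorem}

\subsection{Sampling the hubs}
Given $z:V\to\RR_{\geq0}$, the \emph{$z$-sample} is the random set $P\subseteq V$ containing each vertex $v$ independently with probability $\frac{z(v)}{1+z(v)}$. A hyperedge is \emph{missed} if it is disjoint from $P$. For $u,v\in V$, possibly equal, we let $\pi(u,v)$ denote the probability that some missed hyperedge contains both $u$ and $v$. The next lemma is a double counting argument in the spirit of Clarkson and Shor~\cite{CS89}.

\begin{lemma}\label{lem:sampling}
Let $\cH=(V,\cE)$ be $\rho$-sparse, let $w:V\to\RR_{>0}$, and let $\preceq$ be a linear order on $V$ along which $w$ is nondecreasing. For every $z:V\to\RR_{\geq0}$, we have
\begin{equation}\label{eq:weighted}
\sum_{u\preceq v}w(u)z(u)z(v)\pi(u,v)\leq\rho\sum_{u\in V}w(u)z(u)
\end{equation}
and
\begin{equation}\label{eq:unweighted}
\sum_{(u,v)\in V^2}z(u)z(v)\pi(u,v)\leq2\rho\,z(V).
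\end{equation}
\end{lemma}

\begin{proof}
We first prove two claims on Delaunay graphs.

\begin{claim}\label{clm:threshold}
For every $P\subseteq V$, we have $\sum_{uv\in E(D(P))}\min\{w(u),w(v)\}\leq\rho\,w(P)$.
\end{claim}

\begin{proof}
For $\theta\geq0$, let $P_\theta:=\{v\in P:w(v)>\theta\}$. Every edge of $D(P)$ with both ends in $P_\theta$ is an edge of $D(P_\theta)$, so there are at most $\rho|P_\theta|$ such edges. Integrating over $\theta$ gives the claim.
\end{proof}

From now on, $P$ denotes the $z$-sample.

\begin{claim}\label{clm:switch}
For distinct $u,v\in V$, the probability that $uv$ is an edge of $D(P)$ is equal to $z(u)z(v)\pi(u,v)$.
\end{claim}

\begin{proof}
Let $X$ be the event that some hyperedge contains $u$ and $v$, and no vertex of $P\setminus\{u,v\}$. This event is independent of $P\cap\{u,v\}$. The pair $uv$ is an edge of $D(P)$ exactly when $X$ holds and $u,v\in P$, which has probability
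\[
\frac{z(u)z(v)\,\PP(X)}{(1+z(u))(1+z(v))}.
\]
Some missed hyperedge contains $u$ and $v$ exactly when $X$ holds and $u,v\notin P$, so
\[
\pi(u,v)=\frac{\PP(X)}{(1+z(u))(1+z(v))}.\qedhere
\]
\end{proof}

Taking expectations in Claim~\ref{clm:threshold} and using Claim~\ref{clm:switch}, we obtain
\[
\sum_{u\prec v}w(u)z(u)z(v)\pi(u,v)\leq\rho\sum_{u\in V}\frac{w(u)z(u)}{1+z(u)}.
\]
For the diagonal terms, we have $\pi(u,u)\leq\PP(u\notin P)=\frac1{1+z(u)}$. As $\rho\geq1$, the left-hand side of~\eqref{eq:weighted} is thus at most
\[
\sum_{u\in V}w(u)z(u)\,\frac{\rho+z(u)}{1+z(u)}\leq\rho\sum_{u\in V}w(u)z(u).
\]
This proves~\eqref{eq:weighted}. As $\pi$ is symmetric, \eqref{eq:unweighted} follows from the case $w=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover}}

\paragraph*{Proof overview.}
For $P\subseteq V$, we let $\cH_P$ denote the hypergraph on $V$ formed by the hyperedges missed by $P$. We show that a sample of moderate cost halves, on average, the value of the linear relaxation. We then apply this to a subfamily for which the integrality gap is largest.

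\begin{lemma}\label{lem:halving}
Let $\cH=(V,\cE)$ be $\rho$-sparse and let $w:V\to\RR_{>0}$. Set $\lambda:=4\rho$ if $w=1$, and $\lambda:=8\rho$ otherwise. There is a random set $P\subseteq V$ such that
\[
\EE\,w(P)\leq\lambda\,\tau_w^*(\cH)
\qquad\text{and}\qquad
\EE\,\tau_w^*(\cH_P)\leq\tfrac12\,\tau_w^*(\cH).
\]
\end{lemma}

\begin{proof}
Let $x$ be a fractional transversal of cost $\tau_w^*(\cH)$, and let $P$ be the $z$-sample for $z:=\lambda x$. Each vertex $v$ belongs to $P$ with probability at most $\lambda x(v)$, which gives the first inequality. For the second one, we distinguish two cases.

\medskip\noindent\textbf{Case 1: $w=1$.}
Let $U$ be the union of the missed hyperedges. The function equal to $x$ on $U$ and to $0$ elsewhere is a fractional transversal of $\cH_P$, so $\tau^*(\cH_P)\leq x(U)$.

Fix $u\in V$. If $u\in U$, then the vertices that share a missed hyperedge with $u$, including $u$ itself, have total $x$-weight at least $1$. Taking expectations gives
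\[
\PP(u\in U)\leq\sum_{v\in V}x(v)\pi(u,v).
\]
By~\eqref{eq:unweighted}, we then have
\[
\EE\,x(U)\leq\sum_{(u,v)\in V^2}x(u)x(v)\pi(u,v)\leq\frac{2\rho}{\lambda}\,x(V)=\tfrac12\,\tau^*(\cH).
\]

\medskip\noindent\textbf{Case 2: $w$ is arbitrary.}
Let $\preceq$ be as in Lemma~\ref{lem:sampling}. We now keep only the cheaper part of each hyperedge. For $A\in\cE$, set
\[
A^-:=\Bigl\{u\in A:\ x(\{v\in A:u\preceq v\})\geq\tfrac12\Bigr\}.
\]
We have $x(A\setminus A^-)<\frac12$, as one sees by considering the first vertex of $A\setminus A^-$ when this set is nonempty. Hence $x(A^-)\geq\frac12$. Let $U$ be the union of the sets $A^-$ over all missed hyperedges $A$. The function equal to $2x$ on $U$ and to $0$ elsewhere is a fractional transversal of $\cH_P$.

If $u\in U$, then the vertices $v\succeq u$ that share a missed hyperedge with $u$ have total $x$-weight at least $\frac12$. Thus
\[
\PP(u\in U)\leq2\sum_{v\succeq u}x(v)\pi(u,v).
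\]
By~\eqref{eq:weighted}, we conclude that
\begin{align*}
\EE\,\tau_w^*(\cH_P)&\leq2\sum_{u\in V}w(u)x(u)\,\PP(u\in U)\\
&\leq4\sum_{u\preceq v}w(u)x(u)x(v)\pi(u,v)
\leq\frac{4\rho}{\lambda}\,\tau_w^*(\cH)=\tfrac12\,\tau_w^*(\cH).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
We may assume that $\cE\neq\emptyset$. Fix $w$, and let $\lambda$ be as in Lemma~\ref{lem:halving}. Among the hypergraphs $(V,\cE')$ with $\emptyset\neq\cE'\subseteq\cE$, choose one, say $\cF$, maximizing the ratio $C:=\tau_w(\cF)/\tau_w^*(\cF)$.

For every $P\subseteq V$, the union of $P$ with a transversal of $\cF_P$ is a transversal of $\cF$. Moreover $\tau_w(\cF_P)\leq C\tau_w^*(\cF_P)$ by the choice of $\cF$, both sides being $0$ if $\cF_P$ has no hyperedge. As $\cF$ is $\rho$-sparse, Lemma~\ref{lem:halving} provides a random set $P$ for which
\[
C\,\tau_w^*(\cF)=\tau_w(\cF)\leq\EE\,w(P)+C\,\EE\,\tau_w^*(\cF_P)\leq\Bigl(\lambda+\frac C2\Bigr)\tau_w^*(\cF).
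\]
Therefore $C\leq2\lambda$, which gives both bounds.
\end{proof}

\begin{remark}
The proof is algorithmic. Given $\rho$, we solve the linear relaxation, add the sample to the solution, and repeat with the missed hyperedges. By Lemma~\ref{lem:halving}, the total expected cost is at most $2\lambda\tau_w^*(\cH)$. In each round, a remaining hyperedge $A$ is missed with probability at most $\frac1{1+z(A)}\leq\frac15$, so the expected number of rounds is $O(1+\log|\cE|)$. This gives a randomized $O(t\sqrt{\log t})$-approximation for minimum weight distance-$r$ domination in $K_t$-minor-free digraphs, in expected polynomial time, with $r$ part of the input.
\end{remark}

\section{Fractional matching number of families of balls}\label{sec:fractional}

It remains to bound $\nu^*$ in terms of $\nu$. For balls of undirected graphs, this was done in~\cite{Balls} by sampling balls and applying Tur\'an's theorem. We follow the same route, which with Lemma~\ref{lem:sampling} also covers digraphs. We use the following form of the theorem of Motzkin and Straus.

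\begin{theorem}[\cite{MS65}]\label{thm:MS}
Let $J$ be a graph with independence number $\alpha\geq1$, and let $y:V(J)\to\RR_{\geq0}$. The sum of $y(a)y(b)$ over all ordered pairs $(a,b)$ of equal or adjacent vertices is at least $y(V(J))^2/\alpha$.
\end{theorem}

\begin{lemma}\label{lem:packing}
If the dual of $\cH=(V,\cE)$ is $\rho$-sparse, then $\nu^*(\cH)\leq2e\rho\,\nu(\cH)$.
\end{lemma}

\begin{proof}
We may assume that $\cE\neq\emptyset$. Let $y$ be an optimal fractional matching of $\cH$, and consider the $y$-sample in the dual, which is a random subset of $\cE$. Let $A,A'\in\cE$, possibly equal, have a common vertex $v$. The dual hyperedge associated with $v$ contains $A$ and $A'$, so
\[
\pi(A,A')\geq\prod_{F\ni v}\frac1{1+y(F)}\geq\exp\Bigl(-\sum_{F\ni v}y(F)\Bigr)\geq\frac1e.
\]
The intersection graph of $\cE$ has independence number $\nu(\cH)$. Applying Theorem~\ref{thm:MS} to this graph and~\eqref{eq:unweighted} to the dual, we obtain
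\[
\frac{\nu^*(\cH)^2}{\nu(\cH)}\leq\sum_{\substack{(A,A')\in\cE^2\\ A\cap A'\neq\emptyset}}y(A)y(A')\leq2e\rho\,\nu^*(\cH).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sparse}, both $\cB$ and its dual are $\rho(G)$-sparse. Theorem~\ref{thm:cover} and Lemma~\ref{lem:packing} give
\[
\tau(\cB)\leq8\rho(G)\,\nu^*(\cB)\leq16e\,\rho(G)^2\,\nu(\cB).
\]
The two special cases follow from the bounds on $\rho(G)$ recalled in Section~\ref{sec:prelim}, as $144e<392$.
\end{proof}

The same proof, with the second part of Lemma~\ref{lem:sparse}, gives the following bound. It is polynomial in $r$ in every class of \emph{polynomial expansion}, that is, in which $\rho_r$ is bounded by a polynomial in $r$.

\begin{corollary}\label{cor:expansion}
For every graph $G$ and every integer $r\geq1$, we have $\gamma_r(G)\leq16e\,\rho_r(G)^2\,\alpha_{2r}(G)$.
\end{corollary}

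We can also cover graphs of odd diameter, whose balls touch but need not intersect.

\begin{corollary}\label{cor:diameter}
For every integer $r\geq1$, every $K_t$-minor-free graph $G$ of diameter at most $2r+1$ satisfies $\gamma_r(G)=O(t^2\log t)$, with an absolute implied constant.
\end{corollary}

\begin{proof}
We may assume that $t\geq4$, so that the graph $G'$ obtained by subdividing each edge once is $K_t$-minor-free. The balls of $G'$ of radius $2r+1$ centred in $V(G)$ pairwise intersect. By Theorem~\ref{thm:main}, they have a transversal of size $O(t^2\log t)$. Replace each subdivision vertex of this transversal by its two neighbours. As distances in $G'$ between vertices of $G$ are even, every vertex of $G$ is at distance at most $2r$ from the resulting set in $G'$, and thus at most $r$ in $G$.
\end{proof}

\section{A superlinear lower bound}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. The extremal graphs discussed in~\cite{DDGHV} are obtained by attaching new vertices to edges that are pairwise at distance at most $1$. We do the same with large cliques in place of edges.

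\paragraph*{Construction.}
Let $t\geq5$, and let $q\geq2$ be the largest integer such that $q^3\leq\binom t2$. Let $H$ be the graph on $\{1,\ldots,q\}^2$ in which two vertices are adjacent when they lie in the same row or in the same column. A \emph{majority} is a subset of a row with more than $q/2$ elements.

We let $H^+$ be obtained from $H$ by adding, for each majority $A$, a vertex $c_A$ with neighbourhood $A$. We let $G$ be obtained from $H^+$ by subdividing every edge once, and then attaching to each $c_A$ a new path of length $2$. This path, including $c_A$, is the \emph{tail} of $A$, and we denote its other end by $\ell_A$.

\begin{claim}\label{clm:minorfree}
The graphs $H^+$ and $G$ are $K_t$-minor-free.
\end{claim}

\begin{proof}
The graph $H$ has $q^2(q-1)<\binom t2$ edges, so it is $K_t$-minor-free. As $\binom{q+1}2<q^3\leq\binom t2$, we have $q\leq t-2$. Adding a vertex whose neighbourhood is a clique of size at most $t-2$ cannot create a $K_t$-minor. Indeed, such a vertex cannot form a branch set on its own, and it can be removed from any larger branch set. Hence $H^+$ is $K_t$-minor-free. As $t\geq4$, subdividing edges and attaching paths preserves this property.
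\end{proof}

\begin{claim}\label{clm:diameter}
The graph $H^+$ has diameter at most $3$, and $G$ has diameter at most $10$.
\end{claim}

\begin{proof}
Any two majorities $A,A'$ meet a common column, so $c_A$ and $c_{A'}$ are at distance at most $3$ in $H^+$. As $H$ has diameter $2$, this proves the first statement.

In $G$, two vertices lying on tails are therefore at distance at most $2+6+2$. Any two vertices of $H$ are at distance at most $4$ in $G$. Every vertex of $G$ is at distance at most $4$ from $V(H)$, and at most $1$ if it lies on no tail. Hence all remaining pairs are at distance at most $4+4+1$.
\end{proof}

\begin{claim}\label{clm:domination}
We have $\gamma_1(H^+)\geq q^2/2$ and $\gamma_5(G)\geq q^2/4$.
\end{claim}

\begin{proof}
A subset of $V(H)$ meeting every majority has at least $q/2$ vertices in each row, and thus at least $q^2/2$ vertices. Given a dominating set of $H^+$, we obtain such a subset by replacing each of its vertices of the form $c_A$ by a vertex of $A$. This proves the first bound.

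For the second one, we associate with each $v\in V(G)$ a set $\varphi(v)\subseteq V(H)$ of size at most $2$:
\begin{itemize}
\item if $v\in V(H)$, then $\varphi(v):=\{v\}$;
\item if $v$ is a subdivision vertex, then $\varphi(v)$ is the set of its neighbours in $V(H)$;
\item if $v$ lies on the tail of $A$, then $\varphi(v)$ consists of one arbitrary vertex of $A$.
\end{itemize}
The ball $B(\ell_A,5)$ consists of the tail of $A$, the set $A$, and the subdivision vertices adjacent to $A$. Hence $\varphi(v)$ meets $A$ for every $v\in B(\ell_A,5)$. If the balls of radius $5$ centred in a set $T$ cover $G$, then $\bigcup_{v\in T}\varphi(v)$ meets every majority, so $2|T|\geq q^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
As $q=\Theta(t^{2/3})$, the first two statements follow from Claims~\ref{clm:minorfree}, \ref{clm:diameter} and~\ref{clm:domination}. The balls of radius $5$ of $G$ pairwise intersect, so $c_t\geq\gamma_5(G)\geq q^2/4$.
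\end{proof}

\begin{remark}\label{rem:gap}
Consider the subgraph $G_0$ of $H^+$ induced by one row and by the vertices $c_A$ attached to it. It has treewidth at most $q$, so $\rho(G_0)\leq q$. The balls $B(c_A,1)$ of $G_0$ satisfy $\tau\geq q/2$, while giving weight $2/q$ to each vertex of the row shows that $\nu^*=\tau^*\leq2$. Hence the factors in Theorem~\ref{thm:gap} cannot be replaced by anything smaller than $\rho(G)/4$.
\end{remark}

\section{Further discussion}

\paragraph*{Towards the exact exponent.}
We proved that $c_t$ is polynomial and superlinear, but we did not determine its exponent, which lies between $4/3$ and $2$. Our upper bound is the product of two losses of order $\rho(G)$, one for covering and one for packing, and the first one is unavoidable by Remark~\ref{rem:gap}. A natural way to lower the exponent would be to show that both losses cannot be extremal for the same family. It would already be interesting to decide whether $K_t$-minor-free graphs of diameter $3$ have domination number at most $t^{4/3+o(1)}$.

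\paragraph*{Planar graphs.}
For planar graphs and digraphs, our results give $\tau\leq24\nu^*$, $\tau_w\leq48\tau_w^*$ and $\tau\leq392\nu$. Planarity enters these bounds only through the number of edges of the graph obtained by emptying the lanterns. In~\cite{DDGHV}, a finer analysis of the corresponding graph gives the exact value of the fractional problem. We do not know whether such an analysis could determine the optimal constants here.

\end{document}
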